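\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}_R}
\newcommand{\Lo}{\otimes_R^{\mathbf{L}}}
\newcommand{\Der}[1]{\mathbf{D}(#1)}
\newcommand{\Dle}[1]{\mathbf{D}^{\le #1}}
\newcommand{\Dge}[1]{\mathbf{D}^{\ge #1}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
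\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\clP}{\mathcal{P}}
\newcommand{\clQ}{\mathcal{Q}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\la}{\longrightarrow}

\begin{document}

\title[Tensor products and co-$t$-structures]{On derived tensor products and the classification of co-$t$-structures for commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of \v{S}\v{t}ov\'\i\v{c}ek and Posp\'\i\v{s}il that filtrations by supports parametrize the compactly generated co-$t$-structures on the derived category of a commutative noetherian ring. The proof uses neither the classification of $t$-structures nor a description of the compact objects in a torsion pair. Both are replaced by one noetherian induction, in which a counterexample would produce a non-zero module over a domain that is divisible and has non-zero annihilator. Finally, we deduce the classifications of compactly generated co-$t$-structures and $t$-structures over all commutative rings.
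\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Our goal is to give an elementary proof of the main result of \v{S}\v{t}ov\'\i\v{c}ek and Posp\'\i\v{s}il, \cite[Theorem 4.15]{SP16}. It says that for a commutative noetherian ring $R$, the compactly generated co-$t$-structures $(\A,\B)$ on the unbounded derived category $\Der R$ correspond bijectively to the decreasing sequences $(\Phi(i) \mid i \in \Z)$ of specialization closed subsets of $\Spec R$, by means of the formula
\[
\B = \{ B \mid \Sigma^{-i}K_\p \Lo B \in \Dle0 \textrm{ for all } i \in \Z \textrm{ and } \p \in \Phi(i) \}.
\]
Here $K_\p$ is the Koszul complex on a set of generators of $\p$.

\smallskip

Co-$t$-structures go back to Bondarko~\cite{Bond10} and Pauksztello~\cite{Pauk08}. The proof of the classification in~\cite{SP16} has two substantial ingredients. The first is a description of the compact objects in the left hand class of a compactly generated torsion pair~\cite[Theorem 3.7]{SP16}, which allows one to pass from co-$t$-structures to $t$-structures. It was proved using stable derivators, and Bondarko~\cite[Theorem 4.2.1]{Bond16} later removed the need for them.

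The second is the classification of compactly generated $t$-structures by Alonso, Jerem\'\i as and Saor\'\i n~\cite[Theorem 3.10]{AJS}. Its core, that the aisle generated by a bounded complex with finitely generated cohomology depends only on the supports of the cohomology modules, is also found in the work of Stanley~\cite{Sta10} and Kiessling~\cite{Kie}. Hrbek~\cite{Hrb20} extended the classification of $t$-structures to all commutative rings. Recently Herbera, Hrbek and Le Gros~\cite{HHLG} recovered it for noetherian schemes from a classification of semi-Bousfield classes, which rests on local depth and on tensor non-vanishing formulas.

\smallskip

We need neither ingredient, because we look only at the right hand class. By duality for perfect complexes, $\B$ is defined by conditions of the form $P \Lo B \in \Dle0$ with $P$ perfect. The problem is then to show that such a condition implies
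\[
R/\p \Lo B \in \Dle{-i} \qquad \textrm{whenever } \p \in \Supp H^i(P).
\]
Suppose that $\p$ is a maximal counterexample and that $N = H^m(R/\p \Lo B) \ne 0$ with $m > -i$. Two things happen:
\begin{enumerate}
\item By maximality, every non-zero element of $R/\p$ acts surjectively on $N$.
\item By linear algebra over the fraction field of $R/\p$, some non-zero element of $R/\p$ acts on $N$ as zero.
\end{enumerate}
This contradiction is the heart of the paper. Beyond basic facts on derived categories, the whole proof calls only on prime filtrations and the Nakayama lemma.

The classification theorems below are known, and the contribution is their proof. The closest earlier argument that we know of is Kiessling's. He also uses ascending chains of ideals, and he observes in~\cite[Lemma 4.4]{Kie} that a shift of $R/I$ is a retract of $R/I \Lo X$ once $X$ maps to it surjectively on homology. His proof treats modules first and complexes afterwards, and it reaches the desired object only up to a suspension, which then has to be removed. We work instead with retracts up to a non-zero scalar. These always exist in the degree we need, and (i) makes the scalar harmless, so that a single induction suffices. Testing complexes on residue fields and inducting on primes is of course familiar from the Hopkins--Neeman theorem~\cite{Nee92}.

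\smallskip

The paper is arranged as follows. Section~\ref{sec:co-t} expresses compactly generated co-$t$-structures through tensor products, including the standard construction of approximation triangles. Section~\ref{sec:supp} contains the induction, and Section~\ref{sec:class} completes the proof of the classification. Section~\ref{sec:general}, on which the main theorem does not depend, removes the noetherian hypothesis and derives the classification of $t$-structures. The results of~\cite{SP16} on general triangulated categories are bypassed rather than reproved.

\section{Co-$t$-structures and perfect complexes}
\label{sec:co-t}

\subsection{Conventions}

Throughout, $R$ is a commutative ring and $k(\p)$ is the residue field of a prime $\p$. Complexes are graded cohomologically. We write $\Dle n$ and $\Dge n$ for the classes of complexes with no cohomology in degrees $>n$ and $<n$, respectively. For a class $\clS \subseteq \Der R$, the class $\clS^\perp$ consists of the objects receiving no non-zero morphism from $\clS$, and ${}^\perp\clS$ is defined dually. By a \emph{perfect complex} we mean a bounded complex of finitely generated projective modules.

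We use the following standard facts.
\begin{enumerate}
\item Up to isomorphism, the compact objects of $\Der R$ are the perfect complexes~\cite[Proposition 6.3]{Rick89}.
\item Every complex is quasi-isomorphic to a $K$-injective one~\cite{Spa88}. Morphisms in $\Der R$ with perfect source or $K$-injective target are homotopy classes of chain maps.
\item If $X \in \Dle a$ and $Y \in \Dle b$, then $X \Lo Y \in \Dle{a+b}$, and its cohomology in degree $a+b$ is $H^a(X) \otimes_R H^b(Y)$.
\item If $P$ is perfect, then so is $P^* = \Hom_R(P,R)$. We have $P^{**} \cong P$ and
\begin{equation} \label{eqn:dual}
\Hom_{\Der R}(\Sigma^{-n}P^*, B) \cong H^n(P \Lo B).
\end{equation}
\end{enumerate}

\subsection{Compactly generated co-$t$-structures}

Our normalization agrees with that of~\cite[Definition 4.2]{SP16}.

\begin{definition}
A \emph{co-$t$-structure} on $\Der R$ is a pair $(\A,\B)$ of full subcategories, closed under direct summands, such that $\Sigma^{-1}\A \subseteq \A$, $\Sigma\B \subseteq \B$, $\Sigma^{-1}\A \subseteq {}^\perp\B$, and every $X \in \Der R$ fits into a triangle
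\[ \Sigma^{-1}A \la X \la B \la A \]
with $A \in \A$ and $B \in \B$. It is \emph{compactly generated} if $\B = \clS^\perp$ for a set $\clS$ of compact objects.
\end{definition}

If $X \in {}^\perp\B$, then the map $X \to B$ above vanishes and $X$ is a summand of $\Sigma^{-1}A$. Hence $\A = \Sigma({}^\perp\B)$, and a co-$t$-structure is determined by $\B$.

The next lemma is a well-known instance of the small object argument and the Eklof lemma; see~\cite[Theorem 4.3]{AI12} and~\cite[Theorem 5]{Pauk11}. We include a proof to keep the paper self-contained.

\begin{lemma} \label{lem:approx}
Let $\clS$ be a set of perfect complexes. Then every $X \in \Der R$ fits into a triangle $C \to X \to B \to \Sigma C$ with $C \in {}^\perp(\clS^\perp)$ and $B \in \clS^\perp$.
\end{lemma}

\begin{proof}
Put $X_0 = X$. Let $X_{n+1}$ be the mapping cone of $\bigoplus S \to X_n$, where the sum runs over all chain maps $S \to X_n$ with $S \in \clS$, and put $B = \bigcup_n X_n$. A chain map from $S \in \clS$ to $B$ lands in some $X_n$ and becomes null-homotopic in $X_{n+1}$. Thus $B \in \clS^\perp$.

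It remains to treat $C = \Sigma^{-1}(B/X)$. This is the union of the subcomplexes $C_n = \Sigma^{-1}(X_n/X)$. Here $C_0 = 0$, each inclusion $C_n \subseteq C_{n+1}$ splits degreewise, and $C_{n+1}/C_n$ is a direct sum of complexes from $\clS$. Let $g\colon C \to B'$ be a chain map with $B' \in \clS^\perp$ $K$-injective. Given a null-homotopy of $g$ on $C_n$, extend it to a graded map $h$ on $C_{n+1}$. Then $g - dh - hd$ induces a chain map $C_{n+1}/C_n \to B'$, which has a null-homotopy. Adding the latter to $h$ gives a null-homotopy of $g$ on $C_{n+1}$ which extends the given one. Passing to the union, we see that $g$ is null-homotopic.
\end{proof}

\begin{notation}
For a set $\clP$ of perfect complexes we put
\[ \B(\clP) = \{ B \in \Der R \mid P \Lo B \in \Dle0 \textrm{ for all } P \in \clP \}. \]
\end{notation}

\begin{proposition} \label{prop:tensor}
The right hand classes of compactly generated co-$t$-structures on $\Der R$ are precisely the classes $\B(\clP)$.
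\end{proposition}

\begin{proof}
By~\eqref{eqn:dual}, the class $\B = \B(\clP)$ equals $\{\Sigma^{-n}P^* \mid P \in \clP,\ n \ge 1\}^\perp$. It is closed under $\Sigma$, so that ${}^\perp\B$ is closed under $\Sigma^{-1}$. By Lemma~\ref{lem:approx}, $(\Sigma({}^\perp\B),\B)$ is a compactly generated co-$t$-structure.

Conversely, let $\B = \clS^\perp$ be closed under $\Sigma$, where $\clS$ is a set of perfect complexes. Then $\B = \{\Sigma^{-n}S \mid S \in \clS,\ n \ge 0\}^\perp$, and by~\eqref{eqn:dual} this is $\B(\clP)$ for $\clP = \{\Sigma^{-1}S^* \mid S \in \clS\}$.
\end{proof}

\section{Supports and derived tensor products}
\label{sec:supp}

In this section and the next, $R$ is noetherian. We first attach a filtration to each set of perfect complexes.

\begin{definition}
A \emph{filtration by supports} is a sequence $\Phi = (\Phi(i) \mid i \in \Z)$ of specialization closed subsets of $\Spec R$ with $\Phi(i) \supseteq \Phi(i+1)$ for all $i$. We write $\Phi \subseteq \Psi$ if $\Phi(i) \subseteq \Psi(i)$ for all $i$. The filtration associated with a set $\clP$ of perfect complexes is
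\[ \Phi_\clP(i) = \bigcup_{P \in \clP}\ \bigcup_{j \ge i} \Supp H^j(P). \]
\end{definition}

By the Nakayama lemma, $P_\p$ and $k(\p) \Lo P$ are either both acyclic or have their top cohomology in the same degree. Therefore
\begin{equation} \label{eqn:fibre}
\p \in \Phi_\clP(i) \iff H^j\big(k(\p) \Lo P\big) \ne 0 \textrm{ for some } P \in \clP \textrm{ and } j \ge i.
\end{equation}
In other words, $\Phi_\clP$ can be read off from $\B(\clP)$:
\begin{equation} \label{eqn:test}
\p \in \Phi_\clP(i) \iff \Sigma^{i-1}k(\p) \notin \B(\clP).
\end{equation}
The essential point is that $\B(\clP)$ can in turn be read off from $\Phi_\clP$.

\begin{theorem} \label{thm:key}
Let $R$ be commutative noetherian and $\clP$ be a set of perfect complexes. The following are equivalent for $B \in \Der R$:
\begin{enumerate}
\item $B \in \B(\clP)$;
\item $R/\p \Lo B \in \Dle{-i}$ for all $i \in \Z$ and $\p \in \Phi_\clP(i)$.
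\end{enumerate}
\end{theorem}

Together with~\eqref{eqn:test}, this gives at once:

\begin{corollary} \label{cor:compare}
For sets $\clP, \clQ$ of perfect complexes, we have $\B(\clP) \subseteq \B(\clQ)$ if and only if $\Phi_\clQ \subseteq \Phi_\clP$.
\end{corollary}

We prepare for the proof of the theorem with a piece of linear algebra.

\begin{lemma} \label{lem:scalar}
Let $A$ be a domain with fraction field $k$, and let $Q$ be a perfect complex over $A$ with $H^j(k \otimes_A Q) \ne 0$. Then there are chain maps
\[ \Sigma^{-j}A \la Q \la \Sigma^{-j}A \]
whose composition is multiplication by a non-zero element of $A$.
\end{lemma}

\begin{proof}
Choose a cocycle $z \in k \otimes_A Q^j$ which is not a coboundary, and a $k$-linear form $\lambda$ on $k \otimes_A Q^j$ which vanishes on the coboundaries but not on $z$. The terms of $Q$ are finitely generated and torsion-free, so after clearing denominators we may assume that $z$ is a cocycle of $Q$ and that $\lambda(Q^j) \subseteq A$. Then $z$ and $\lambda$ define the two maps, and their composition is multiplication by $\lambda(z)$.
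\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
We use twice that a finitely generated module $M$ has a finite filtration with factors $R/\q$, where $\q \in \Supp M$; see~\cite[Theorem 6.4]{Mat}.

(ii)~$\Rightarrow$~(i). The complexes $X$ with $X \Lo B \in \Dle0$ form a class closed under extensions. Each $P \in \clP$ is a finite iterated extension of the complexes $\Sigma^{-i}H^i(P)$, and hence of complexes $\Sigma^{-i}R/\p$ with $\p \in \Phi_\clP(i)$. By (ii), all of these lie in the class.

(i)~$\Rightarrow$~(ii). Fix $i$, and suppose that $\p$ is maximal among the primes in $\Phi_\clP(i)$ for which (ii) fails. Put $A = R/\p$ and choose $m > -i$ such that
\[ N = H^m(A \Lo B) \ne 0. \]

First, $xN = N$ for every non-zero $x \in A$. Indeed, $A/xA$ is filtered by modules $R/\q$ with $\q \supsetneq \p$. These primes belong to $\Phi_\clP(i)$, so $H^m(A/xA \Lo B) = 0$ by the maximality of $\p$. The sequence $0 \to A \overset{x}\to A \to A/xA \to 0$ then shows that $x$ acts surjectively on $N$.

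Second, $xN = 0$ for some non-zero $x \in A$. Indeed, \eqref{eqn:fibre} provides $P \in \clP$ and $j \ge i$ such that Lemma~\ref{lem:scalar} applies to $Q = A \otimes_R P$. Applying the functor $H^{m+j}(- \Lo B)$ to the two maps from the lemma, we factor multiplication by some $x \ne 0$ as
\[ N \la H^{m+j}\big(A \Lo P \Lo B\big) \la N. \]
The middle term vanishes, since $P \Lo B \in \Dle0$ and $m + j > 0$.

Thus $N = 0$, which is a contradiction.
\end{proof}

\begin{remark}
One cannot replace $R/\p$ by $k(\p)$ in Theorem~\ref{thm:key}. For $R = \Z$, $\clP = \{\Z\}$ and $B = \Sigma^{-1}(\Q/\Z)$, all the complexes $k(\p) \Lo B$ lie in $\Dle0$, while $B$ does not. The module $\Q/\Z$ is both divisible and torsion. This is why it matters that Lemma~\ref{lem:scalar} yields a single element annihilating all of $N$.
\end{remark}

\section{Classifying compactly generated co-$t$-structures}
\label{sec:class}

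All that is left is to realize every filtration by a set of perfect complexes.

\begin{notation}
For a finite sequence $\mathbf{x}$ in $R$, let $K(\mathbf{x})$ be the Koszul complex, that is, the tensor product of the complexes $R \overset{x_\ell}\to R$ placed in degrees $-1$ and $0$. Let $V(\mathbf{x})$ be the set of primes containing $\mathbf{x}$. For each prime $\p$ we choose any finite generating sequence and denote its Koszul complex by $K_\p$.
\end{notation}

If $\p \notin V(\mathbf{x})$, then some $x_\ell$ is invertible in $k(\p)$ and $k(\p) \otimes_R K(\mathbf{x})$ is acyclic. Otherwise this complex has zero differential, and its top term is $k(\p)$ in degree $0$. So~\eqref{eqn:fibre} gives
\begin{equation} \label{eqn:koszul}
\Phi_{\{\Sigma^{-l}K(\mathbf{x})\}}(i) =
\begin{cases}
V(\mathbf{x}) & \textrm{if } i \le l, \\
\emptyset & \textrm{if } i > l.
\end{cases}
\end{equation}

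We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem 4.15]{SP16}}] \label{thm:main}
For a commutative noetherian ring $R$, the assignment $\Phi \mapsto (\A_\Phi,\B_\Phi)$ defined by $\A_\Phi = \Sigma({}^\perp\B_\Phi)$ and
\[
\B_\Phi = \{ B \in \Der R \mid \Sigma^{-i}K_\p \Lo B \in \Dle0 \textrm{ for all } i \in \Z \textrm{ and } \p \in \Phi(i) \}
\]
is a bijection between
\begin{enumerate}
\item filtrations of $\Spec R$ by supports, and
\item compactly generated co-$t$-structures on $\Der R$.
\end{enumerate}
Its inverse sends $(\A,\B)$ to the filtration $\Phi(i) = \{ \p \mid \Sigma^{i-1}k(\p) \notin \B \}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:tensor} and Corollary~\ref{cor:compare}, the rule $\B(\clP) \mapsto \Phi_\clP$ is a well-defined injective map from (ii) to (i). It is given by the stated formula because of~\eqref{eqn:test}.

For a filtration by supports $\Phi$, put $\K = \{ \Sigma^{-l}K_\q \mid l \in \Z,\ \q \in \Phi(l) \}$, so that $\B_\Phi = \B(\K)$. By~\eqref{eqn:koszul},
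\[ \Phi_\K(i) = \bigcup_{l \ge i}\ \bigcup_{\q \in \Phi(l)} V(\q) = \Phi(i). \]
Hence our map is also surjective, and $\Phi \mapsto (\A_\Phi,\B_\Phi)$ is its inverse.
\end{proof}

\section{Arbitrary commutative rings and $t$-structures}
\label{sec:general}

\subsection{The non-noetherian case}

Now let $R$ be any commutative ring. A \emph{Thomason filtration} is a decreasing sequence $(\Phi(i) \mid i \in \Z)$ in which each $\Phi(i)$ is a union of sets $V(\mathbf{x})$ with $\mathbf{x}$ finite. For noetherian $R$ this is the same as a filtration by supports. We take~\eqref{eqn:fibre} as the definition of $\Phi_\clP$, so that~\eqref{eqn:test} and~\eqref{eqn:koszul} remain valid. The rest follows by descent to a noetherian subring, a device used for thick subcategories by Thomason~\cite{Tho97}.

\begin{proposition} \label{prop:descent}
Over any commutative ring, each $\Phi_\clP$ is a Thomason filtration and Corollary~\ref{cor:compare} holds.
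\end{proposition}

\begin{proof}
A perfect complex $P$ is given by finitely many matrices: its differentials and idempotents defining its terms. Their entries generate a noetherian subring $R_P \subseteq R$, and $P$ is obtained by extension of scalars from a perfect complex $P'$ over $R_P$. Choose finite sequences $\mathbf{x}(P,i)$ in $R_P$ with $\Phi_{\{P'\}}(i) = V(\mathbf{x}(P,i))$. Since acyclicity in a given degree is unaffected by field extensions, the same equality holds after extending scalars to any ring between $R_P$ and $R$. In particular, $\Phi_\clP$ is a Thomason filtration.

The `only if' part of Corollary~\ref{cor:compare} follows from~\eqref{eqn:test} as before. For the `if' part we may assume that $\clQ = \{Q\}$, with $Q$ concentrated in degrees $a,\dots,b$. Let $I(P,i)$ be the ideal of $R$ generated by $\mathbf{x}(P,i)$. We claim that for each $i$, the ideal $I(Q,i)$ contains a finite, possibly empty, product of ideals $I(P,i)$ with $P \in \clP$. Suppose not. As these products are finitely generated, Zorn's lemma gives an ideal maximal among those which contain $I(Q,i)$ but no such product. As the products form a multiplicatively closed family, this ideal is prime. It then lies in $\Phi_{\{Q\}}(i) \setminus \Phi_\clP(i)$, contrary to the assumption.

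For $a \le i \le b$, the inclusions just obtained involve only a finite subset $\clP_1 \subseteq \clP$ and are witnessed by finitely many equations in $R$. Let $R_0 \subseteq R$ be a finitely generated subring containing the coefficients of these equations, $R_Q$, and $R_P$ for all $P \in \clP_1$. Denote by $Q_0$ and $\clP_0 = \{P_0 \mid P \in \clP_1\}$ the extensions of $Q'$ and of the $P'$ to $R_0$. Then $\Phi_{\{Q_0\}}(i) \subseteq \Phi_{\clP_0}(i)$ for $a \le i \le b$. This holds in fact for all $i$, because the left hand side is empty for $i > b$ and constant for $i \le a$. Corollary~\ref{cor:compare} gives $\B(\clP_0) \subseteq \B(\{Q_0\})$ in $\Der{R_0}$. Finally, every $B \in \Der R$ satisfies $P \otimes_R B \cong P_0 \otimes_{R_0} B$, and likewise for $Q$. Hence $\B(\clP) \subseteq \B(\{Q\})$.
\end{proof}

For a Thomason filtration $\Phi$, put
\[ \K_\Phi = \{ \Sigma^{-i}K(\mathbf{x}) \mid i \in \Z \textrm{ and } V(\mathbf{x}) \subseteq \Phi(i) \}. \]
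Then $\Phi_{\K_\Phi} = \Phi$ by~\eqref{eqn:koszul}, and the proof of Theorem~\ref{thm:main} yields the following statement. It can also be obtained by combining~\cite[Theorem 5.1]{Hrb20} with~\cite[Theorem 4.10]{SP16}.

\begin{theorem}
For any commutative ring $R$, the assignment $\Phi \mapsto \B(\K_\Phi)$ is a bijection between Thomason filtrations of $\Spec R$ and the right hand classes of compactly generated co-$t$-structures on $\Der R$.
\end{theorem}

\subsection{Compactly generated $t$-structures}

The classification of $t$-structures, which is an input in~\cite{SP16}, now comes out as a consequence. The link is character duality, whose use for relating $t$-structures and co-$t$-structures is well established; see~\cite{AH21}. We normalize a $t$-structure $(\X,\Y)$ by $\Sigma\X = {}^\perp\Y$, and call it compactly generated if $\Y = \clS^\perp$ for a set $\clS$ of compact objects. For a set $\clP$ of perfect complexes, put
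\[ \Y(\clP) = \{ Y \in \Der R \mid \RHom(P,Y) \in \Dge0 \textrm{ for all } P \in \clP \}. \]

\begin{corollary}[{\cite[Theorem 3.10]{AJS}, \cite[Theorem 5.1]{Hrb20}}]
For any commutative ring $R$, the assignment $\Phi \mapsto \Y(\K_\Phi)$ is a bijection between Thomason filtrations of $\Spec R$ and the right hand classes of compactly generated $t$-structures on $\Der R$.
\end{corollary}

\begin{proof}
We have $\Y(\clP) = \{\Sigma^n P \mid P \in \clP,\ n \ge 1\}^\perp$. As in Proposition~\ref{prop:tensor}, it follows from Lemma~\ref{lem:approx} that the classes $\Y(\clP)$ are precisely the right hand classes of compactly generated $t$-structures. Since $\Phi_{\K_\Phi} = \Phi$, it suffices to show that $\Y(\clP)$ and $\Phi_\clP$ determine each other.

Write $Y^+ = \Hom_\Z(Y,\Q/\Z)$. For $P$ perfect we have $\RHom(P,Y)^+ \cong P \Lo Y^+$, so $Y \in \Y(\clP)$ if and only if $Y^+ \in \B(\clP)$. By Proposition~\ref{prop:descent}, this condition depends only on $\Phi_\clP$. Conversely, $\RHom(P,k(\p))$ is the $k(\p)$-dual of $k(\p) \Lo P$. By~\eqref{eqn:fibre}, it follows that $\p \in \Phi_\clP(i)$ if and only if $\Sigma^{1-i}k(\p) \notin \Y(\clP)$.
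\end{proof}

\end{document}
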